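\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\tr}{tr}
\newcommand{\E}{\mathbb E}
\newcommand{\Plan}{\mathbb P^{\mathrm{Plan}}}
\newcommand{\Pois}{\mathbb P^{\mathrm{Pois}}}
\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}

\begin{document}

\title{\bf A Short Proof of the Baik--Deift--Rains Identity\\
and of the Convergence of Moments\\ for Plancherel Measure}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of the identity of Baik, Deift and Rains between a
Fredholm determinant on the unit circle and a Fredholm determinant on a
half-line of integers. The proof consists of one trace computation and one
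factorization, valid for any two idempotents. It treats all winding numbers
at once, needs neither Wiener--Hopf factorization nor a Riemann--Hilbert
problem, and also gives the matrix and multi-interval versions. In addition
we reprove their theorem on the moments of the rows of a random Young
diagram, with no asymptotic input for the tails beyond the decay of the
Bessel function $J_0$ and of its derivative.
\end{abstract}

\section{Introduction}\label{sec-intro}

In \cite{BDR}, Baik, Deift and Rains studied the rows
$\lambda_1\ge\lambda_2\ge\cdots$ of a Young diagram with $N$ boxes drawn
from Plancherel measure, $\Plan_N(\lambda)=d_\lambda^2/N!$, where
$d_\lambda$ counts the standard tableaux of shape $\lambda$. Put
\begin{equation}
 \xi_j=N^{-1/6}(\lambda_j-2\sqrt N).
\end{equation}
Following the work \cite{BDJ,BDJ2} on the first two rows, it had been shown
in \cite{Ok,BOO,Jo} that for each $k$,
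\begin{equation}\label{weak}
 (\xi_1,\dots,\xi_k)\ \text{converges in distribution to } F
 \quad\text{as } N\to\infty,
\end{equation}
where $F$ is the limiting joint law of the $k$ largest scaled eigenvalues of
a GUE matrix. The main theorem of \cite{BDR} is the identity
\begin{equation}\label{id}
 \det(1-sK_n)=(1+s)^{n+\#(\varphi)}\det(1-s^2S_n),
\end{equation}
together with a dual form. Here $\varphi$ is a function on the unit circle
with winding number $\#(\varphi)$, $K_n$ is an integral operator on the
circle, and $S_n$ is a product of two Hankel matrices (see Section
\ref{sec-iden}). For $\varphi=e^{t(z-z^{-1})}$, a Riemann--Hilbert analysis
of the left side of \eqref{id} allowed Baik, Deift and Rains to show that
all joint moments converge in \eqref{weak}.

We know of three earlier proofs of \eqref{id}. The one in \cite{BDR} starts
from a formal calculation with determinants that do not exist. It is made
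rigorous by truncating the operators and approximating $\varphi$ by analytic
functions. This leaves an unknown factor, which is found by letting
$n\to\infty$ and using Riemann--Hilbert asymptotics from \cite{BDJ2}. Rains
\cite{Ra} gave an algebraic proof for a subclass of symbols without winding.
B\"ottcher \cite{Bo} gave a more direct proof for general symbols, including
matrix ones. He applies the right and left Wiener--Hopf factorizations of
$\varphi$ for $n\ge0$ and $n\le0$ respectively, links the two forms of the
identity by a product formula, and then reduces general symbols to those
which have canonical factorizations.

The proof below rests on the following observation. Up to similarity, $K_n$
is a difference $Q-P$ of two idempotents, and $S_n=Q(1-P)Q$. Any two
idempotents satisfy
\begin{equation}\label{key0}
 \bigl(1-s(Q-P)\bigr)(1+sQ)=(1+sP)\bigl(1-s^2(1-P)Q\bigr).
\end{equation}
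Neither $1+sQ$ nor $1+sP$ has a determinant, but their quotient does, and it
equals $(1+s)^{\tr(Q-P)}$. Since $\tr K_n=-n-\#(\varphi)$, this is
\eqref{id}.

These ingredients are not new in themselves. The algebra in \eqref{key0} is
implicit in the formal calculation of \cite{BDR}, and factorizations of this
type underlie the relation between the spectra of the difference and the
product of two idempotents; see Barraa and Boumazgour \cite{BB}. The
determinant of the quotient is a perturbation determinant. For orthogonal
projections it is evaluated in \cite[Section 6]{GHN}, and $\tr(Q-P)$ is then
the index of Avron, Seiler and Simon \cite{ASS}. Expressing a winding number
as a trace is also classical (cf.\ \cite{HH}). The point of this paper is
that these facts, each proved below in a few lines, already give the whole
theorem.

For the convergence of moments, the closest earlier work is that of Widom
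\cite{Wi}. He replaced the Riemann--Hilbert analysis by the inequality
$\det(1-A)\le e^{-\tr A}$, and we use his idea. He then bounded
$\tr S_n=\sum_{m>n}(m-n)J_m(2t)^2$ from below term by term. That requires
the uniform Airy-type asymptotics of Bessel functions of large order, and an
argument that enough terms stay away from the zeros of the Airy function. We
instead regard the numbers $J_m(2t)^2$ as a probability distribution, and
obtain both tails from its generating function.

In Section \ref{sec-iden} we prove both forms of the identity (Theorem
\ref{main}) and its multi-interval version (Theorem \ref{multi}). That
section is independent of the rest. In Section \ref{sec-mom} the convergence
of moments is deduced from tail estimates. Section \ref{sec-tail} reduces
these to two bounds on $\tr S_n$, which are proved in Section
\ref{sec-trace}.

\section{Fredholm determinant identity}\label{sec-iden}

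Let $\Sigma$ be the unit circle, oriented counterclockwise. We write $f_j$
for the Fourier coefficients of a function $f$ on $\Sigma$, and identify
$L^2(\Sigma)$ with $\ell^2(\Z)$ through the basis $\{z^j\}$. For a
continuous function $\varphi$ without zeros on $\Sigma$, and $n\in\Z$, set
\begin{equation}
 (K_nf)(z)=\int_\Sigma
 \frac{1-z^n\varphi(z)\,w^{-n}\varphi(w)^{-1}}{2\pi i(z-w)}\,f(w)\,dw,
\end{equation}
and, for $i,j\in\Z$,
\begin{equation}\label{SR}
 S(i,j)=\sum_{k\ge1}(\varphi^{-1})_{i+k}\,\varphi_{-j-k},\qquad
 R(i,j)=\sum_{k\le0}(\varphi^{-1})_{i+k}\,\varphi_{-j-k}.
\end{equation}
Denote by $S_n$ the compression of $S$ to $\ell^2(\{n,n+1,\dots\})$, and by
$R_n$ the compression of $R$ to $\ell^2(\{\dots,n-2,n-1\})$.

\begin{thm}[{\cite[Theorem 2.1]{BDR}}]\label{main}
Suppose that $\varphi$ has no zeros on $\Sigma$ and that
$\sum_j|j\varphi_j|<\infty$. Then for every $n\in\Z$ the operators $K_n$,
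$S_n$, $R_n$ are trace class, and for $s\in\C$,
\begin{align}
 \det(1-sK_n)&=(1+s)^{n+\#(\varphi)}\det(1-s^2S_n), && s\ne-1,\label{idS}\\
 \det(1-sK_n)&=(1-s)^{-n-\#(\varphi)}\det(1-s^2R_n), && s\ne1.\label{idR}
\end{align}
\end{thm}

The proof uses three textbook properties of traces and determinants
\cite[Chapters III and IV]{GK}.
\begin{enumerate}
\item[(i)] The determinant is multiplicative on operators of the form $1+A$
with $A$ trace class.
\item[(ii)] If $A$ is trace class and $B$ is bounded, then $\tr AB=\tr BA$
and $\det(1+AB)=\det(1+BA)$. In particular, traces and determinants are
invariant under similarity.
\item[(iii)] If $U(s)$ is invertible and $U(s)-1$ is holomorphic in trace
norm, then $(\det U)'=\tr(U^{-1}U')\det U$.
\end{enumerate}

\begin{proof}[Proof of Theorem \ref{main}]
We use the same letter for a function and for the operator of multiplication
by it. Let $P_j$ be the orthogonal projection onto the closed span of
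$\{z^l:l\ge j\}$, so that $P_jz^j=z^jP_0$.

\medskip\noindent{\bf (a) The trace.}
The projection onto $z^l$ has kernel $(z/w)^l/(2\pi iw)$ with respect to
$dw$. Summing a geometric progression, we see that for every $j\in\Z$ the
operator $P_j-P_0$ has kernel $(1-(z/w)^j)/(2\pi i(z-w))$. This kernel is
bounded by $|j|$, and the trace norm of the operator is $|j|$. Put
$\psi=z^n\varphi$. Then $\sum_j|j\psi_j|<\infty$ and
\[
 1-\psi(z)\psi(w)^{-1}=\sum_j\psi_j\bigl(1-(z/w)^j\bigr)w^j\psi(w)^{-1}.
\]
Dividing by $2\pi i(z-w)$ gives
\begin{equation}\label{series}
 K_n=\sum_j\psi_j(P_j-P_0)z^j\psi^{-1}
 =\psi P_0\psi^{-1}-P_0=\varphi P_n\varphi^{-1}-P_0,
\end{equation}
where the series converges both in trace norm and uniformly as a series of
kernels. Thus $K_n$ is trace class. Every diagonal entry of a multiplication
operator $g$ equals $g_0$, so $\tr\bigl((P_j-P_0)g\bigr)=-jg_0$. Hence
\begin{equation}\label{trace}
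 \tr K_n=-\sum_jj\psi_j\int_\Sigma z^j\psi(z)^{-1}\frac{dz}{2\pi iz}
 =-\frac1{2\pi i}\int_\Sigma\psi'\psi^{-1}\,dz=-n-\#(\varphi).
\end{equation}

\medskip\noindent{\bf (b) The factorization.}
Consider the idempotents $P=\varphi^{-1}P_0\varphi$ and $Q=P_n$, and put
$K=Q-P$. By \eqref{series}, $K=\varphi^{-1}K_n\varphi$. The definitions
\eqref{SR} say that $R=P$ and $S=1-P$. So, after extension by zero,
\[
 S_n=QKQ,\qquad R_n=-(1-Q)K(1-Q),
\]
and both are trace class. Now
\begin{equation}\label{key}
 (1-sK)(1+sQ)=(1+sP)(1-s^2KQ),
\end{equation}
since $KQ=(1-P)Q$ and both sides expand to $1+sP-s^2(1-P)Q$. For $s\ne-1$
the operators $1+sP$ and $1+sQ$ are invertible. Let
\[
 U(s)=(1+sQ)(1+sP)^{-1}=1+sK(1+sP)^{-1}.
\]
Differentiating the first expression, we find
\[
 (1+sP)^{-1}\,U^{-1}U'\,(1+sP)=(1+sQ)^{-1}Q-P(1+sP)^{-1}=\frac{K}{1+s}.
\]
By (ii) and (iii), $\det U$ has logarithmic derivative $\tr K/(1+s)$ on
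$\C\setminus\{-1\}$. As $U(0)=1$ and $\tr K$ is an integer,
\begin{equation}\label{detU}
 \det U(s)=(1+s)^{\tr K}.
\end{equation}
Multiply \eqref{key} on the right by $(1+sP)^{-1}$ and take determinants. By
(i) and (ii),
\begin{equation}\label{abstract}
 (1+s)^{\tr K}\det(1-sK)=\det(1-s^2KQ)=\det(1-s^2QKQ).
\end{equation}
In view of \eqref{trace}, this is \eqref{idS}. The same argument applies to
$1-P$, $1-Q$, $-s$ in place of $P$, $Q$, $s$. Then $K$ becomes $-K$, and
\eqref{abstract} becomes \eqref{idR}.
\end{proof}

The multi-interval identity of \cite[Section 2]{BDR} needs only one more
factor, which is diagonal.

\begin{thm}\label{multi}
Let $\varphi$ be as in Theorem \ref{main}. Let $0=n_0\le n_1\le\dots\le n_k$
be integers, put $n_{k+1}=\infty$, and let $\chi_j$ be the projection onto
the coordinates in $[n_j,n_{j+1})$. Let $s_0=0$, and let
$s_1,\dots,s_k\in\C$ satisfy $s_k-s_j\ne-1$ for $0\le j<k$. Then
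\begin{multline}\label{idM}
 \det\Bigl(1-\sum_{j=1}^k(s_j-s_{j-1})K_{n_j}\Bigr)\\
 =(1+s_k)^{\#(\varphi)}\prod_{j=0}^{k-1}(1+s_k-s_j)^{n_{j+1}-n_j}\,
 \det\Bigl(1-\sum_{j=1}^k\frac{s_ks_j}{1+s_k-s_j}\chi_jS\Bigr).
\end{multline}
\end{thm}

\begin{proof}
Take $P$, $Q$, $K$, $U$ as above with $n=0$, and put
\[
 s=s_k,\qquad B=\sum_{j=1}^ks_j\chi_j,\qquad
 D=1+sQ-B=1+\sum_{j=0}^{k-1}(s-s_j)\chi_j.
\]
By \eqref{series}, the left side of \eqref{idM} is $\det(1+sP-B)$. The
operator $D-1$ has finite rank, and $\det D$ is the product in \eqref{idM}.
The diagonal operator $G=D^{-1}(1+sQ)=1+BD^{-1}$ equals $1$ on the negative
coordinates and $(1+s)/(1+s-s_j)$ on the range of $\chi_j$. Hence
$(1+s-B)G=1+s$. Since $P=1-S$ and $PS=0$, it follows that
\[
 (1+sP-B)D^{-1}(1+sQ)=1+s-sSG=(1+sP)(1-sSBD^{-1}).
\]
Multiplying on the right by $(1+sP)^{-1}$ and using \eqref{detU}, we get
\[
 \det(1+sP-B)\,(\det D)^{-1}(1+s)^{-\#(\varphi)}=\det(1-sSBD^{-1}).
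\]
Finally, $BD^{-1}=QBD^{-1}Q$, while $SQ=KQ$ and $QS=QK$ are trace class. So
by (ii) the last determinant equals
$\det(1-sBD^{-1}SQ)=\det(1-sBD^{-1}S)$, which is the one in \eqref{idM}.
\end{proof}

\begin{rem}
We never commuted two values of $\varphi$, so both proofs apply when
$\varphi$ takes values in the invertible $d\times d$ matrices, the case
considered in \cite{Bo}. The last integrand in \eqref{trace} becomes
$\tr(\psi'\psi^{-1})=(\det\psi)'/\det\psi$, so that
$\tr K_n=-dn-\#(\det\varphi)$, and $\det D$ is raised to the power $d$. Thus
\eqref{idS}, \eqref{idR} and \eqref{idM} hold with $dn$, $d(n_{j+1}-n_j)$
and $\#(\det\varphi)$ in the exponents, in place of $n$, $n_{j+1}-n_j$ and
$\#(\varphi)$.
\end{rem}

\section{Convergence of moments}\label{sec-mom}

We turn to the main application in \cite{BDR}. As in that paper, the
convergence in distribution \eqref{weak} is taken as known.

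\begin{thm}[{\cite[Theorem 3.1]{BDR}}]\label{moments}
For all $k\ge1$ and all integers $a_1,\dots,a_k\ge0$,
\begin{equation}
 \lim_{N\to\infty}\E^{\mathrm{Plan}}_N
 \bigl(\xi_1^{a_1}\cdots\xi_k^{a_k}\bigr)
 =\int x_1^{a_1}\cdots x_k^{a_k}\,dF,
\end{equation}
and the integral converges absolutely.
\end{thm}

\begin{proof}
We have $\max_{j\le k}|\xi_j|=\max(\xi_1,-\xi_k)$. By Proposition
\ref{tails} below, each moment of this variable is bounded uniformly in $N$.
The variables $\xi_1^{a_1}\cdots\xi_k^{a_k}$ are therefore bounded in $L^2$,
and so are uniformly integrable. By \eqref{weak} they converge in
distribution. Hence their limit is integrable and their expectations
converge to its expectation.
\end{proof}

\section{Tail estimates}\label{sec-tail}

From now on $C$ denotes an absolute constant, whose value may change from
line to line, and
\[
 \varphi(z)=e^{t(z-z^{-1})},\qquad t>0.
\]
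The coefficients $\varphi_m=J_m(2t)$ are real, and
$(\varphi^{-1})_m=\varphi_{-m}=(-1)^m\varphi_m$. Writing $r_+=\max(r,0)$, we
have from \eqref{SR}
\begin{equation}
 \tr S_n=\tau(n),\qquad\text{where}\quad
 \tau(y)=\sum_{m\in\Z}(m-y)_+\,\varphi_m^2,\quad y\in\R.
\end{equation}
The function $\tau$ is nonincreasing. The following bounds on it are proved
in Section \ref{sec-trace}.

\begin{prop}\label{tau}
For $t\ge1$,
\begin{align}
 \tau(2t+xt^{1/3})&\le e^{1-x}, && x\in\R,\label{tauup}\\
 \tau(2t-xt^{1/3})&\ge\frac2{3\pi}x^{3/2}-C, && 0\le x\le2t^{2/3}.
 \label{taulow}
\end{align}
\end{prop}

Let $\Pois_t$ be the mixture of the measures $\Plan_M$ in which $M$ is a
Poisson variable of mean $t^2$. We need two standard facts, both of which
are also inputs to \cite{BDR}.
\begin{enumerate}
\item[(F1)] For every finite $A\subset\Z$,
$\Pois_t\bigl(A\subset\{\lambda_j-j:j\ge1\}\bigr)=\det(S(i,j))_{i,j\in A}$
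(see \cite{BOO,Jo}).
\item[(F2)] For all $k$ and $y$, the probability $\Plan_N(\lambda_k\le y)$
is nonincreasing in $N$ (see \cite[Lemma 3.8]{Jo}; each Robinson--Schensted
insertion adds a box to the diagram).
\end{enumerate}
The use of (F2) to remove the Poissonization goes back to \cite{Jo98,BDJ}.

\begin{prop}\label{tails}
For all $N,k\ge1$ and $x\ge0$,
\begin{equation}
 \Plan_N(\xi_1>x)\le Ce^{-x},\qquad
 \Plan_N(\xi_k\le-x)\le C\,2^ke^{-x^{3/2}/(3\pi)}.
\end{equation}
\end{prop}

\begin{proof}
Take $t=\sqrt N$. Given $y\in\R$, let $n=\lfloor y\rfloor$, and let $X$ be
the number of indices $j$ with $\lambda_j-j\ge n$. By (F1), the mean of
$\binom Xl$ under $\Pois_t$ is the sum of the $l\times l$ principal minors
of $S_n$. Hence
\[
 \E X=\tr S_n,\qquad
 \E\,2^{-X}=\sum_{l\ge0}\bigl(-\tfrac12\bigr)^l\,\E\binom Xl
 =\det\bigl(1-\tfrac12S_n\bigr),
\]
the series being absolutely convergent because $S_n$ is trace class. Since
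$|\varphi|=1$ on $\Sigma$, the operator $S=\varphi^{-1}(1-P_0)\varphi$ is an
orthogonal projection, and the eigenvalues of $S_n$ lie in $[0,1]$. As in
\cite{Wi}, the inequality $1-a\le e^{-a}$ then bounds the determinant by
$e^{-\tau(n)/2}$.

If $\lambda_1>y$ then $X\ge1$, and if $\lambda_k\le y$ then $X\le k-1$.
Markov's inequality, applied to $X$ and to $2^{-X}$, gives
\begin{equation}\label{poistail}
 \Pois_t(\lambda_1>y)\le\tau(y-1),\qquad
 \Pois_t(\lambda_k\le y)\le2^{k-1}e^{-\tau(y)/2}.
\end{equation}
On the other hand, with $M$ Poisson of mean $N$, (F2) gives
\begin{align*}
 \Pois_t(\lambda_1>y)&\ge\mathbb P(M\ge N)\,\Plan_N(\lambda_1>y),\\
 \Pois_t(\lambda_k\le y)&\ge\mathbb P(M\le N)\,\Plan_N(\lambda_k\le y).
\end{align*}
The probabilities $\mathbb P(M\ge N)$ and $\mathbb P(M\le N)$ are positive
and tend to $1/2$, so they are bounded below. Thus \eqref{poistail} holds
for $\Plan_N$ up to a factor $C$. Now put $y=2t\pm xt^{1/3}$ and apply
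Proposition \ref{tau}. The restriction on $x$ in \eqref{taulow} is harmless,
because $\xi_k\ge-2t^{2/3}$ always.
\end{proof}

\section{Trace estimates}\label{sec-trace}

It remains to prove Proposition \ref{tau}. By Parseval's identity
$\sum_m\varphi_m^2=1$. Let $Y$ be a random integer with
$\mathbb P(Y=m)=\varphi_m^2$, so that $\tau(y)=\E(Y-y)_+$. We compare $Y$
with $V=2t\cos\Theta$, where $\Theta$ is uniform on $[0,\pi]$. Both
variables are symmetric about $0$.

For $q\ne0$, the sum $\sum_m\varphi_m^2q^{2m}$ is the mean over $\Sigma$ of
$\varphi(qz)\varphi(q/z)=e^{t(q-q^{-1})(z+z^{-1})}$. Setting $q=e^{u/2}$, we
obtain
\begin{equation}\label{mgf}
 \E\,e^{uY}=\E\,e^{2\sinh(u/2)V},\qquad u\in\C,
\end{equation}
which is a form of Neumann's addition theorem \cite[\S11.2]{Wa}. Real values
of $u$ will give the upper bound. Imaginary values give the following lemma,
whose proof we postpone for a moment.

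\begin{lem}\label{arcsine}
For all $t>0$ and $y\in\R$, we have $|\tau(y)-\E(V-y)_+|\le C$.
\end{lem}

\begin{proof}[Proof of Proposition \ref{tau}]
{\bf (a) Bound \eqref{tauup}.}
Let $u=t^{-1/3}\le1$ and $b=4t\sinh(u/2)$, so that
$2tu\le b\le2tu+tu^3=2tu+1$. By \eqref{mgf} and the inequality
$\cos\alpha\le1-2\alpha^2/\pi^2$ on $[0,\pi]$,
\[
 \E\,e^{uY}=\frac1\pi\int_0^\pi e^{b\cos\alpha}\,d\alpha
 \le\frac{e^b}{\sqrt b}\le\frac{e^{2tu+1}}{\sqrt{tu}}=u\,e^{2tu+1}.
\]
Since $r_+\le e^{ur}/u$, we conclude that
$\tau(2t+xt^{1/3})\le u^{-1}e^{-2tu-x}\,\E\,e^{uY}\le e^{1-x}$.

\medskip\noindent{\bf (b) Bound \eqref{taulow}.}
Let $h=xt^{1/3}$, so that $\sqrt{h/t}\le\sqrt2<\pi$. Since
$2t\cos\alpha\ge2t-t\alpha^2$,
\[
 \E(V-2t+h)_+\ge\frac1\pi\int_0^{\sqrt{h/t}}(h-t\alpha^2)\,d\alpha
 =\frac2{3\pi}x^{3/2},
\]
and Lemma \ref{arcsine} completes the proof.
\end{proof}

\begin{proof}[Proof of Lemma \ref{arcsine}]
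Recall that $J_0(r)=\E\,e^{ir\cos\Theta}$. Thus $V$ has characteristic
function $J_0(2t\theta)$, and by \eqref{mgf} $Y$ has characteristic function
$J_0(4t\sin(\theta/2))$. Take $r=Y-y$ and $r=V-y$ in the classical formula
\[
 r_+=\frac r2+\frac1\pi\int_0^\infty\frac{1-\cos r\theta}{\theta^2}\,d\theta,
\]
take expectations, and subtract. This gives
\[
 \tau(y)-\E(V-y)_+=\frac1\pi\int_0^\infty
 \Bigl[J_0(2t\theta)-J_0\bigl(4t\sin\tfrac\theta2\bigr)\Bigr]
 \frac{\cos y\theta}{\theta^2}\,d\theta.
\]
As $|J_0|\le1$, the range $\theta>\pi$ contributes at most $2/\pi^2$ in
absolute value. For $0<\theta\le\pi$, both arguments of $J_0$ are at least
$t\theta$, and they differ by at most $t\theta^3$. We use the standard bound
\cite[\S7.21]{Wa}
\[
 |J_0(r)|+|J_0'(r)|\le Cr^{-1/2},\qquad r>0.
\]
Together with the mean value theorem, it shows that the bracket has absolute
value at most $C(t\theta)^{-1/2}\min(1,t\theta^3)$. After the substitution
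$v=t^{1/3}\theta$, the contribution of this range is therefore at most
\[
 C\int_0^\infty v^{-5/2}\min(1,v^3)\,dv=\tfrac43\,C. \qedhere
\]
\end{proof}

\end{document}
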